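\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\pr}{\noindent{\bf Proof}. }
\newcommand{\re}{\noindent{\bf Remark}. }
\newcommand{\res}{\noindent{\bf Remarks}. }
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title{A No-Ghost Theorem for Free Fields\\ in de Sitter Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gravity requires states in de Sitter space to be invariant under the de Sitter
group. Such states are constructed by averaging over the group, and the question
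is whether their inner product is positive. We prove that it is, for free
particles of any mass and spin in any dimension, in every sector of Fock space
on which the average converges absolutely. In certain other sectors we find
individual states whose norm converges absolutely and is negative.
\end{abstract}

\tableofcontents

\newpage

\section{Introduction}

\subsection{Overview}

Perturbative gravity on de Sitter space comes with a constraint: physical states
must be invariant under the de Sitter group $G$ \cite{Mon78}, \cite{Hig91}.
In Fock space only the vacuum qualifies. Higuchi's remedy \cite{Hig91} is to
introduce the new inner product
\begin{equation} \label{eta}
\eta(\psi,\chi) = \int_G \lan \psi, U(g)\chi\ran \, dg
\end{equation}
and divide out its null vectors. Under natural assumptions this is the only
possible choice \cite{GiMa99}, and it underlies much current work on quantum
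gravity in de Sitter space \cite{CLPW23}, \cite{CCGPR24}.

The construction yields a Hilbert space only if $\eta(\psi,\psi)\geq 0$. The
integrand is a positive definite function, but this is not enough. Since $G$ is
not amenable, it carries positive definite functions of compact support with
negative integral \cite{Gre69}. So a no-ghost theorem is needed.

Positivity is known for gravitons in four dimensions and for the massless scalar
in two \cite{Hig91}, \cite{MaMo09a}. Marolf and Morrison \cite{MaMo09b} showed
that (\ref{eta}) converges for scalar and gauge fields in any dimension once
there are enough particles, but did not settle its sign. The strongest general
result we know comes from the theory of the theta correspondence. To describe it,
let spacetime have dimension $n+1$. Each species of particle has an exponent
$\de>0$, the rate at which its matrix elements decay under boosts, and an
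$N$-particle sector has a convergent average just when
\begin{equation} \label{threshold}
\de_1+\dots+\de_N>n .
\end{equation}
Suppose the particles can be divided into two groups, with total exponents
$\geq n/2$ and $>n/2$. Then positivity follows from the work of He \cite{He03}
and of Harris, Li, and Sun \cite{HLS11} on tempered representations. Such a
division exists when there are many particles, but in general it does not. There
is none for three light massive particles with spin in four dimensions, or for
three gravitons in six.

Here we prove that (\ref{threshold}) alone implies positivity (Theorem
\ref{main}). This settles the question for all free fields, in all sectors where
(\ref{eta}) converges. We also show that it is not enough to ask for convergence
one state at a time. For a light scalar field there are states below the
threshold (\ref{threshold}) whose norm is absolutely convergent and negative
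(Theorem \ref{ghost}). To our knowledge both results are new.

The method is suggested by Dimock's treatment of the covariant string
\cite{Dim02}, where the constraints also have no normalizable solutions. He
writes the state space as a direct integral and reduces positivity to a statement
about finite dimensional fibers, which the Lorentz group carries from point to
point. We collect the particles into three groups and decompose each group into
irreducible representations. The number three is chosen for two reasons. It is
large enough that the average still converges in each fiber, so that positivity
can be tested there. It is small enough that the constrained fiber is finite
dimensional, because $G$ is a Lorentz group and has only one or two orbits on
triples of distinct null rays. In the fiber we show that $\eta$ has constant rank
as the masses vary, and hence constant signature. Continuity arguments of this
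last kind are familiar from the complementary series \cite{KnSt71} and from
Thorn's proof of the no-ghost theorem for strings \cite{Tho85}.

\subsection{Invariant measures}

We take de Sitter space of unit radius and dimension $n+1\geq 2$. Let $G$ be the
spin double cover of $SO_0(n+1,1)$, let $K$ be the compact subgroup covering
$SO(n+1)$, and let $a_t$ be the boosts in a fixed direction. Every element can be
written $g=k a_t k'$ with $k,k'\in K$ and a unique $t=r(g)\geq0$. The group is
unimodular, with Haar measure
\begin{equation} \label{haar}
\int_G F(g)\,dg=\int_0^\infty\int_{K\times K} F(ka_tk')\,dk\,dk'\ \sinh^n t\ dt .
\end{equation}

The future null rays in $\bbR^{n+2}$ form a unit sphere $S$ of dimension $n$, on
which $G$ acts conformally. Let $dx$ be the rotation invariant probability
measure on $S$, and let $j_g(x)$ be the factor by which $g^{-1}$ stretches
lengths at $x$. With the chordal distance we have
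\begin{equation} \label{conformal}
|g^{-1}x-g^{-1}y|^2=j_g(x)j_g(y)|x-y|^2, \qquad d(g^{-1}x)=j_g(x)^n dx .
\end{equation}
For $0\leq\de\leq n/2$ the spherical function is
\begin{equation} \label{spherical}
\phi_\de(g)=\int_S j_g(x)^{\de}dx
=\int_S(\cosh t-x^1\sinh t)^{-\de}dx, \qquad t=r(g).
\end{equation}
It has the following standard properties \cite{Hel84}, \cite{Kna86}:
\begin{equation} \label{product}
\int_K\phi_\de(gkh)\,dk=\phi_\de(g)\phi_\de(h), \qquad
\phi_\de(g^{-1})=\phi_\de(g),
\end{equation}
\begin{equation} \label{size}
e^{-\de t}\leq\phi_\de(a_t)\leq C(1+t)e^{-\de t} .
\end{equation}
As a function of $t$ it satisfies $L\phi_\de=\de(n-\de)\phi_\de$. Here
$L=-\partial_t^2-n\coth t\ \partial_t$ is the radial part of the Laplacian on the
hyperbolic space $G/K$.

Now let $X\subset S\times S\times S$ be the set of triples of distinct points.
For $\nu\in\bbC^3$ and $x \in X$ define
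\begin{equation}
w_\nu(x)=\prod_{i=1}^3|x_j-x_k|^{-(n/2+\nu_j+\nu_k-\nu_i)},
\qquad \{i,j,k\}=\{1,2,3\}.
\end{equation}
From (\ref{conformal}) we get
\begin{equation} \label{wtrans}
w_\nu(g^{-1}x)=w_\nu(x)\prod_{i=1}^3 j_g(x_i)^{-(n/2+\nu_i)} .
\end{equation}
Hence the measure $d\mu=w_\nu w_{-\nu}\,dx$, which does not depend on $\nu$, is
invariant under $G$.

The group has one orbit on $X$ if $n\geq2$, and two if $n=1$. The orbits are
open and the stabilizers are compact. Choose a point $x_O$ in each orbit $O$. By
uniqueness of invariant measures there are constants $c_O>0$ such that
\begin{equation} \label{unfold}
\int_O u\,d\mu=c_O\int_G u(g^{-1}x_O)\,dg .
\end{equation}

\begin{lem} \label{integrable}
If $\sum_i|{\rm Re}\,\nu_i|<n/2$, then $\int_X|w_\nu|\,dx<\infty$.
\end{lem}

\pr Put $b_i=n/2+{\rm Re}(\nu_j+\nu_k-\nu_i)$. Then $0<b_i<n$ and
$b_1+b_2+b_3<2n$. By symmetry it is enough to consider the region where
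$\rho=|x_1-x_2|$ is the smallest of the three distances. There
$R=|x_1-x_3|\geq\rho$, and $|x_2-x_3|\geq\max(\rho,R-\rho)\geq R/2$. Chordal and
geodesic distances are comparable, so polar coordinates about $x_1$ bound the
integral by a constant times
\[
\int_0^2R^{n-1-b_1-b_2}\int_0^R\rho^{n-1-b_3}\,d\rho\,dR .
\]
This is finite.

\section{Particles}

\subsection{Pre-constrained}

A species of particle is a nontrivial irreducible unitary representation $\pi$
of $G$. We work with $K$-finite vectors, that is, with finite combinations of
spherical harmonics. All Hilbert spaces are separable, and inner products are
antilinear in the first entry. We quote two facts from representation theory.

The first is the asymptotic expansion of Harish-Chandra and of Casselman and
Mili\v{c}i\'{c} \cite{CaMi82}, \cite[Chapter VIII]{Kna86}. It provides a number
$\de(\pi)>0$, which we call the \emph{exponent} of $\pi$, with these properties.
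For all $K$-finite $u,v$ and all $\de<\de(\pi)$,
\begin{equation} \label{upper}
|\lan u,\pi(g)v\ran|\leq Ce^{-\de r(g)} .
\end{equation}
For some $K$-finite $u,v$ there are an integer $m\geq0$ and a nonzero finite sum
$q(t)=\sum_l q_le^{i\theta_lt}$, with real $\theta_l$, such that
\begin{equation} \label{lower}
\lan u,\pi(a_t)v\ran=t^me^{-\de(\pi)t}\big(q(t)+o(1)\big), \qquad t\to\infty .
\end{equation}

The second is the classification of the representations. Let $\si$ be an
irreducible unitary representation of the stabilizer in $K$ of a point of $S$.
It defines a Hermitian vector bundle $V_\si$ over $S$, on which $G$ acts
preserving the fiber metric. For a section $f$ write
$(g\cdot f)(x)=g\,f(g^{-1}x)$, and for $\nu\in\bbC$ define
\begin{equation}
I_{\si,\nu}(g)f=j_g^{\,n/2+\nu}\ g\cdot f .
\end{equation}
Let $\lan f,f'\ran$ be the $L^2$ inner product of sections. Then every $\pi$ is
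of one of the following types \cite{KnSt71}, \cite{Thi74}, \cite{BaBa83},
\cite{Kna86}.
\begin{enumerate}
\item[(a)] (Discrete series.) The matrix elements of $\pi$ are square integrable.
\item[(b)] (Principal series.) $\pi$ is contained in $I_{\si,\nu}$ for some
imaginary $\nu$, and $\de(\pi)=n/2$.
\item[(c)] (Complementary series, with its endpoints.) There are $\si$ and
$0<\nu<n/2$ with $\de(\pi)=n/2-\nu$, and there are operators $A(s)$,
$0\leq s\leq\nu$, on the $K$-finite sections of $V_\si$. They preserve each of
the finite dimensional $K$-isotypic subspaces and depend continuously on $s$.
They are positive definite for $s<\nu$, and $A(0)=1$. For each $s$ the functions
\begin{equation}
\lan A(s)f,\,I_{\si,s}(g)f'\ran
\end{equation}
are the $K$-finite matrix elements of a unitary representation, with inner
product $\lan A(s)f,f'\ran$. For $s=\nu$ this representation is $\pi$.
\end{enumerate}
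In (c) the $A(s)$ are the normalized intertwining operators. At an endpoint
$A(\nu)$ has a kernel, which is divided out.

For orientation we give some examples \cite{BBB17}. A scalar with squared mass
$\De(n-\De)$, where $0<\De<n/2$, has exponent $\De$. Heavier scalars have exponent
$n/2$. For $n\geq3$, a massive particle of integer spin at least one has exponent
in $(1,n/2]$. For $n\geq5$ the graviton is an endpoint with exponent $2$.

Given unitary representations $U_1,\dots,U_N$, let $\cD(U_1,\dots,U_N)$ be the
algebraic tensor product of their spaces of $K$-finite vectors. The group acts
diagonally on the Hilbert tensor product, and we define $\eta$ by (\ref{eta})
whenever the integral converges absolutely. By unimodularity $\eta$ is Hermitian.

\begin{lem} \label{converge}
The integral (\ref{eta}) converges absolutely for all
$\psi,\chi\in\cD(\pi_1,\dots,\pi_N)$ if and only if $\sum_i\de(\pi_i)>n$.
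\end{lem}

\pr Sufficiency follows from (\ref{haar}) and (\ref{upper}); compare
\cite{MaMo09b}. For the converse take $u_i,v_i$ as in (\ref{lower}), and put
$\psi=\otimes_i u_i$ and $\chi=\otimes_i v_i$. Then $\lan\psi,U(a_t)\chi\ran$ has
the form (\ref{lower}) with exponent $\sum_i\de(\pi_i)$ and with $q=\prod_iq_i$.
This $q$ is not zero because the $q_i$ are analytic, and so $|q|$ has positive
mean.

The functions $(k,k')\mapsto\lan\psi,U(ka_tk')\chi\ran$ lie in a finite
dimensional space which does not depend on $t$. On this space the value at the
identity is bounded by a constant times the $L^1$ norm. So absolute convergence
of (\ref{eta}) implies
\[
\int_0^\infty|\lan\psi,U(a_t)\chi\ran|\sinh^nt\ dt<\infty ,
\]
and this forces $\sum_i\de(\pi_i)>n$.
\bigskip

Applying the lemma to $\pi$ and its conjugate, we see that $\pi$ is square
integrable exactly when $\de(\pi)>n/2$.

\subsection{Uniform decay}

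We will need a notion of decay which applies to reducible representations and
which survives the passage to a direct integral.

\begin{defn}
Let $0\leq\de\leq n/2$. A unitary representation $U$ \emph{has decay $\de$} if
the vectors $w$ satisfying a bound $|\lan w,U(g)w\ran|\leq C_w\phi_\de(g)$ span a
dense subspace.
\end{defn}

For example suppose $0<\de_i<\de(\pi_i)$. Taking product vectors and using
(\ref{size}) and (\ref{upper}), we find that
\begin{equation} \label{tensor}
\pi_1\otimes\dots\otimes\pi_N \quad\textrm{has decay}\quad
\min(\de_1+\dots+\de_N,\ n/2).
\end{equation}

The projection onto a finite set of $K$-types has the form
$E=\int_Ke(k)U(k)dk$, where $e$ is a bounded function depending only on the set.
The next lemma uses the spectral radius argument of Cowling, Haagerup, and Howe
\cite{CHH88}; see also \cite{Sha00}.

\begin{lem} \label{uniform}
If $U$ has decay $\de$, then $\|EU(g)E\|\leq\|e\|_\infty^2\,\phi_\de(g)$.
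\end{lem}

\pr Let $B=EU(g)E$ and let $c=\|e\|_\infty^2\phi_\de(g)$. The operator $(B^*B)^m$
has $2m$ factors $U(g^{\pm1})$ and $4m$ factors $E$. Write each $E$ as an
integral over $K$, and take the expectation in a vector $w$ as in the definition.
Repeated use of (\ref{product}) gives
\[
\lan w,(B^*B)^mw\ran\leq C_w\,c^{2m}
\]
for all $m$. Hence the spectral projection of $B^*B$ for $(c^2,\infty)$
annihilates $w$. These vectors span a dense subspace, so the projection is zero.
\bigskip

This is already enough to treat the discrete series.

\begin{lem} \label{discrete}
Let $\pi$ be square integrable, let $U$ have decay $\de$, and suppose
$\de(\pi)+\de>n$. Then $\eta\geq0$ on $\cD(\pi,U)$.
\end{lem}

\pr Let $\psi=\sum_\alpha v_\alpha\otimes u_\alpha$, and fix a $K$-finite unit
vector $v_0$ for $\pi$. With $d_\pi>0$ the formal degree, Schur orthogonality
says that
\[
\lan v_\alpha,\pi(g)v_\beta\ran
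=d_\pi\int_G\lan v_\alpha,\pi(x)v_0\ran\lan\pi(g^{-1}x)v_0,v_\beta\ran\,dx .
\]
Insert this in (\ref{eta}) and change variables to $y=g^{-1}x$. The result is
\begin{equation} \label{double}
\eta(\psi,\psi)=d_\pi\int_G\int_G\lan z(x),z(y)\ran\,dx\,dy ,
\end{equation}
where
\[
z(y)=\sum_\beta\lan\pi(y)v_0,v_\beta\ran\,U(y^{-1})u_\beta .
\]
To justify this, choose $\de'<\de(\pi)$ with $\de'+\de>n$, and put
$h(x)=e^{-\de'r(x)}$. By (\ref{upper}) and Lemma \ref{uniform}, each term in the
integrand is bounded by $Ch(x)h(y)\phi_\de(xy^{-1})$. Since $h$ is invariant
under $K$, (\ref{product}) shows that the integral of this bound is
$C(\int h\phi_\de)^2$, which is finite.

Thus (\ref{double}) converges absolutely. It is the limit as $R\to\infty$ of
$d_\pi\|\int_{r(y)\leq R}z(y)dy\|^2$, and so it is nonnegative.

\subsection{Three particles, constrained}

Fix $\si_1,\si_2,\si_3$, and let $V$ be the exterior tensor product of the three
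bundles $V_{\si_i}$, a bundle over $S\times S\times S$. Let $\Gamma$ be the
algebraic tensor product of their spaces of $K$-finite sections. It is uniformly
dense in the continuous sections of $V$. For $\nu\in\bbC^3$ put
$I_\nu=\otimes_iI_{\si_i,\nu_i}$. By (\ref{wtrans}) we have on $X$
\begin{equation} \label{untwist}
I_\nu(g)f=w_\nu\ g\cdot(f/w_\nu).
\end{equation}

The constrained space will be the space $\cI$ of $G$-invariant sections of $V$
over $X$. Such a section is determined by its values at the points $x_O$, so
$\cI$ is finite dimensional. It has the positive definite inner product
\begin{equation}
(F,F')_{\cI}=\sum_Oc_O\,\big(F(x_O),F'(x_O)\big).
\end{equation}
Neither the space nor this inner product depends on $\nu$. For a continuous
section $f$ on $S\times S\times S$ define
\begin{equation} \label{T}
(T_\nu f)(x)=\int_G\big(g\cdot(f/w_\nu)\big)(x)\,dg, \qquad x\in X.
\end{equation}
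Formulas like (\ref{factor}) below are known for the principal series
\cite{MiVe10}, \cite{KKS19}. What matters here is the range of $\nu$ in which
it holds, and the surjectivity.

\begin{lem} \label{threepoint}
Let $\sum_i|{\rm Re}\,\nu_i|<n/2$ and put $\nu'=-\bar\nu$. Then $T_\nu$ and
$T_{\nu'}$ map $\Gamma$ onto $\cI$. For $f,f'\in\Gamma$ we have the absolutely
convergent integral
\begin{equation} \label{factor}
\int_G\lan f,I_\nu(g)f'\ran\,dg=(T_{\nu'}f,\,T_\nu f')_{\cI} .
\end{equation}
\end{lem}

\pr For $x\in O$, (\ref{unfold}) and Lemma \ref{integrable} give
\begin{equation} \label{bound}
\int_G|f/w_\nu|(g^{-1}x)\,dg=c_O^{-1}\int_O|f|\,|w_{-\nu}|\,dx
\leq C\|f\|_\infty .
\end{equation}
So (\ref{T}) converges and defines an invariant section, and $T_\nu$ is
continuous in the supremum norm.

Choose a continuous $\chi$ with compact support in $X$ such that
$\int_G\chi(g^{-1}x_O)dg=1$ for each $O$. If $F\in\cI$, then $\chi w_\nu F$
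extends by zero to a continuous section, and $T_\nu(\chi w_\nu F)=F$. Since
$\Gamma$ is dense and $\cI$ is finite dimensional, $T_\nu\Gamma=\cI$. The same
applies to $\nu'$.

Next, $\overline{w_{\nu'}}=w_{-\nu}$, and so (\ref{untwist}) gives
\[
\lan f,I_\nu(g)f'\ran=\int_X\big(f/w_{\nu'},\ g\cdot(f'/w_\nu)\big)\,d\mu .
\]
By (\ref{bound}) for $\nu$ and for $\nu'$, the integrand is absolutely integrable
on $G\times X$. Doing the $G$ integral first we obtain
$\int_X(f/w_{\nu'},T_\nu f')d\mu$. Now apply (\ref{unfold}) on each orbit. Since
$T_\nu f'$ is invariant and $G$ preserves the fiber metric, the result is
(\ref{factor}).
\bigskip

We can now rule out ghosts for three particles.

\begin{lem} \label{fiber}
Suppose $\sum_{i=1}^3\min(\de(\pi_i),n/2)>n$. Then $\eta\geq0$ on
$\cD(\pi_1,\pi_2,\pi_3)$.
\end{lem}

\pr First suppose that one of the three, say $\pi_1$, is square integrable. The
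hypothesis gives $\de(\pi_2)+\de(\pi_3)>n/2$, so $\pi_2\otimes\pi_3$ has decay
$n/2$ by (\ref{tensor}). Since $\de(\pi_1)>n/2$, Lemma \ref{discrete} applies.

Otherwise each $\pi_i$ is of type (b) or (c), with parameters $\si_i,\nu_i$. We
have ${\rm Re}\,\nu_i=n/2-\de(\pi_i)\geq0$, so the hypothesis reads
\begin{equation}
\sum_i|{\rm Re}\,\nu_i|<n/2 .
\end{equation}
This is just the condition of Lemma \ref{threepoint}. For type (b) we may replace
$\pi_i$ by all of $I_{\si_i,\nu_i}$.

Now deform the representations with a parameter $0\leq s\leq1$. For type (b) put
$\nu_i(s)=\nu_i$ and $B_i(s)=1$. For type (c) put $\nu_i(s)=s\nu_i$ and
$B_i(s)=A_i(s\nu_i)$. Let $B(s)=\otimes_iB_i(s)$, and define a form on the fixed
space $\Gamma$ by
\begin{equation}
\begin{split}
\eta_s(f,f')&=\int_G\lan B(s)f,\,I_{\nu(s)}(g)f'\ran\,dg\\
&=\big(T_{\nu(s)'}B(s)f,\ T_{\nu(s)}f'\big)_{\cI} .
\end{split}
\end{equation}
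We must show that $\eta_1\geq0$. The family has four properties.
\begin{enumerate}
\item Each $\eta_s$ is Hermitian, since the first line is the average of a matrix
element of a unitary representation.
\item For fixed $f,f'$ it is continuous in $s\in[0,1]$. Indeed $B(s)f$ moves
continuously in a finite dimensional space. In (\ref{T}) we can use dominated
convergence, since $\log|w_{\nu(s)}|$ is affine in $s$ and hence
$|w_{\nu(s)}|^{-1}\leq|w_{\nu(0)}|^{-1}+|w_{\nu(1)}|^{-1}$. The same holds for
$\nu(s)'$.
\item For $s<1$ it has rank $\dim\cI$. For then $B(s)$ is a bijection of
$\Gamma$, so $T_{\nu(s)'}B(s)$ is onto $\cI$. The null space of $\eta_s$ is
therefore the kernel of $T_{\nu(s)}$, which has codimension $\dim\cI$.
\item $\eta_0\geq0$. For $B(0)=1$, and $\nu(0)'=\nu(0)$ because $\nu(0)$ is
imaginary. Hence $\eta_0(f,f)=\|T_{\nu(0)}f\|_{\cI}^2$.
\end{enumerate}
Let $p_\pm(s)$ be the largest dimension of a subspace of $\Gamma$ on which
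$\pm\eta_s$ is positive definite. Definiteness on a fixed finite dimensional
subspace is an open condition, so $p_+$ and $p_-$ are lower semicontinuous. On
$[0,1)$ their sum is the constant $\dim\cI$, and so each is constant there. Since
$p_-(0)=0$, we have $\eta_s\geq0$ for all $s<1$. By continuity $\eta_1\geq0$.
\bigskip

\re Suppose the three particles are full principal series representations or lie
inside the complementary series. Then $B(1)$ is also invertible, and the proof
shows that the constrained space has dimension exactly $\dim\cI$. For $n\geq2$
this is the number of vectors in $\si_1\otimes\si_2\otimes\si_3$ fixed by the
stabilizer of three points, which is the double cover of $SO(n-1)$.

\section{Field theory}

\subsection{Reduction to the fibers}

With four or more particles the constrained space is usually infinite
dimensional, and counting signs no longer works. We get back to three particles
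by a direct integral.

\begin{lem} \label{blocks}
Let $U_1,U_2,U_3$ be unitary representations with decay $\de_1,\de_2,\de_3$, and
suppose $\de_1+\de_2+\de_3>n$. Then (\ref{eta}) converges absolutely on
$\cD(U_1,U_2,U_3)$, and $\eta\geq0$ there.
\end{lem}

\pr Each $\de_i$ is at most $n/2$, so each is positive. Decompose
\begin{equation}
U_i=\int^\oplus\pi_{i,\la}\ dm_i(\la)
\end{equation}
with $\pi_{i,\la}$ irreducible \cite[Section 18.7]{Dix77}. The operators
$EU_i(g)E$ decompose in the same way, and the norm of a decomposable operator is
the essential supremum of the norms in the fibers. So Lemma \ref{uniform} gives,
for almost every $\la$,
\begin{equation} \label{fiberbound}
\|E\pi_{i,\la}(g)E\|\leq\|e\|_\infty^2\,\phi_{\de_i}(g).
\end{equation}
After discarding a single null set, this holds for all of the countably many $E$
and for a countable dense set of $g$. By strong continuity it then holds for all
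$g$. In particular $\pi_{i,\la}$ is nontrivial, and a comparison of (\ref{size})
with (\ref{lower}) shows that $\de(\pi_{i,\la})\geq\de_i$. Thus almost every
triple of fibers satisfies the hypothesis of Lemma \ref{fiber}.

Let $\psi=\sum_\alpha u_{1\alpha}\otimes u_{2\alpha}\otimes u_{3\alpha}$ be in
$\cD(U_1,U_2,U_3)$, and choose $E$ so that $Eu_{i\alpha}=u_{i\alpha}$ for all
$i,\alpha$. For $\la=(\la_1,\la_2,\la_3)$ put
$\psi(\la)=\sum_\alpha\otimes_iu_{i\alpha}(\la_i)$ and
$\pi_\la=\otimes_i\pi_{i,\la_i}$. The factors of $\psi(\la)$ are $K$-finite for
almost every $\la$. With $m$ the product measure we have
\begin{equation}
\lan\psi,U(g)\psi\ran=\int\lan\psi(\la),\pi_\la(g)\psi(\la)\ran\,dm(\la).
\end{equation}
By (\ref{fiberbound}) the integrand is bounded by
\[
C\ \phi_{\de_1}(g)\phi_{\de_2}(g)\phi_{\de_3}(g)\
\sum_{\alpha,\beta}\prod_{i=1}^3\|u_{i\alpha}(\la_i)\|\,\|u_{i\beta}(\la_i)\| .
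\]
This is integrable in $g$ by (\ref{haar}) and (\ref{size}), and in $\la$ by the
Schwarz inequality. Fubini's theorem and Lemma \ref{fiber} now give
\begin{equation}
\eta(\psi,\psi)=\int\eta\big(\psi(\la),\psi(\la)\big)\,dm(\la)\geq0 .
\end{equation}
Convergence for two different vectors follows by polarization.

\subsection{Physical states}

\begin{thm} \label{main} (No ghosts).
Let $\pi_1,\dots,\pi_N$ be nontrivial irreducible unitary representations of $G$.
Suppose that (\ref{eta}) converges absolutely on $\cD(\pi_1,\dots,\pi_N)$, or
equivalently that $\sum_i\de(\pi_i)>n$. Then $\eta(\psi,\psi)\geq0$ for every
$\psi\in\cD(\pi_1,\dots,\pi_N)$.
\end{thm}

\pr The equivalence is Lemma \ref{converge}. Choose $0<\de_i<\de(\pi_i)$ so that
still $\sum_i\de_i>n$.

Suppose that one of the particles, say the first, has $\de(\pi_1)>n/2$. Then
$\pi_1$ is square integrable. Let $U$ be the tensor product of the others, or the
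trivial representation if $N=1$. It has decay
$\de=\min(\de_2+\dots+\de_N,\,n/2)$. Whichever value the minimum takes, we have
$\de(\pi_1)+\de>n$, and Lemma \ref{discrete} gives the result.

Otherwise $\de_i<n/2$ for all $i$. Let $k$ be the first index with
$\de_1+\dots+\de_k>n/2$. This sum is less than $n$, and so $1<k<N$. Put
\begin{equation}
U_1=\pi_1\otimes\dots\otimes\pi_{k-1},\qquad U_2=\pi_k,\qquad
U_3=\pi_{k+1}\otimes\dots\otimes\pi_N .
\end{equation}
By (\ref{tensor}) these have decay
\[
\de_1+\dots+\de_{k-1},\qquad \de_k,\qquad \min(\de_{k+1}+\dots+\de_N,\ n/2).
\]
If the minimum is $n/2$, the three numbers add up to more than $n$ by the choice
of $k$. If not, they add up to $\sum_i\de_i>n$. Since $\cD(\pi_1,\dots,\pi_N)$ is
contained in $\cD(U_1,U_2,U_3)$, Lemma \ref{blocks} completes the proof.
\bigskip

Now take any finite or countable collection of free Bose and Fermi fields, with
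one-particle spaces which are sums of nontrivial irreducible representations.
The Fock space is an orthogonal sum of $G$-invariant sectors, labeled by the
number of particles of each species. Each sector is the suitably symmetrized part
of some $\pi_1\otimes\dots\otimes\pi_N$.

\begin{defn}
The \emph{test space} $\cD$ is spanned by the vectors $U(g)\psi$. Here $g\in G$,
and $\psi$ is a suitably symmetrized element of $\cD(\pi_1,\dots,\pi_N)$ in a
sector with $\sum_i\de(\pi_i)>n$.
\end{defn}

\begin{cor}
The form $\eta$ converges absolutely and is nonnegative on $\cD$. The completion
$\cH^{phys}$ of $\cD$ modulo null vectors is a Hilbert space on which $G$ acts
trivially.
\end{cor}

\pr For different sectors the integrand in (\ref{eta}) vanishes. By invariance of
Haar measure $\eta(U(g)\psi,U(h)\chi)=\eta(\psi,\chi)$, and absolute convergence
is preserved. So $U(g)\psi-\psi$ is null, and $\sum_aU(g_a)\psi_a$ has the same
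norm as $\sum_a\psi_a$. The latter is nonnegative by Theorem \ref{main}.

\subsection{Below the threshold}

In a sector where (\ref{threshold}) fails, there can still be special states for
which (\ref{eta}) converges. One might hope to add them to the test space. We
show that this can introduce ghosts.

Let $\pi$ be the scalar particle with exponent $0<\De<n/2$. It has a
$K$-invariant unit vector $v$, with $\lan v,\pi(g)v\ran=\phi_\De(g)$. Let
$Y_1,\dots,Y_{n+1}$ be the skew-adjoint generators of the boosts in orthogonal
directions, acting on $N$ particles, and put $Q=-\sum_aY_a^2$. On $K$-invariant
vectors $Q$ agrees with the Casimir operator. Applied to either entry of a matrix
element between such vectors, it acts as the Laplacian $L$.

\begin{thm} \label{ghost}
Let $N\geq3$ and $n-2<N\De<n$. Put $\la=N\De(n-N\De)$, and define the symmetric
$N$-particle state
\begin{equation}
\psi=(Q-\la)\,v^{\otimes N}.
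\end{equation}
Then the integral $\eta(\psi,\psi)$ converges absolutely and is strictly
negative.
\end{thm}

\pr Write $y(t)=\phi_\De(a_t)$ and $F=y^N$. The vector $\psi$ is $K$-invariant,
and
\begin{equation}
\lan\psi,U(a_t)\psi\ran=(L-\la)h, \qquad h=(L-\la)F .
\end{equation}
Let $p=-y'/y$. For $|x^1|<1$ the logarithmic derivative of $\cosh t-x^1\sinh t$
has modulus less than one, so (\ref{spherical}) gives $|p|<\De$. The equation
$Ly=\De(n-\De)y$ becomes
\begin{equation} \label{riccati}
p'=p^2-n\,p\coth t+\De(n-\De).
\end{equation}
Using this and $F'=-NpF$, we compute $LF=(N\De(n-\De)-N(N-1)p^2)F$. Therefore
\begin{equation} \label{h}
h=N(N-1)(\De^2-p^2)F>0 .
\end{equation}

Next we estimate $h$ at infinity. For $u=\De-p>0$, equation (\ref{riccati}) reads
\begin{equation} \label{u}
u'=-u(n-2\De+u)+n\,p\,(\coth t-1).
\end{equation}
So $u'\leq-(n-2\De)u+Ce^{-2t}$ for $t\geq1$. It follows that $u=O(e^{-\ep t})$
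for any $\ep<\min(2,n-2\De)$. By (\ref{u}) the same bound holds for $u'$ and
$u''$. Also $F$, $F'$, $F''$ are $O(t^Ne^{-N\De t})$. By (\ref{h}) we conclude
that $h$, $h'$, $h''$ are $O(t^Ne^{-(N\De+\ep)t})$.

Since $N\De+2>n$ and $N>2$, we can choose $\ep$ with $N\De+\ep>n$. Then $h$ and
$Lh$ are both integrable against $\sinh^nt\,dt$. Moreover
\[
\int_0^R(Lh)\sinh^nt\ dt=-h'(R)\sinh^nR\ \longrightarrow\ 0 .
\]
Since $\la>0$, we are left with
\begin{equation}
\eta(\psi,\psi)=-\la\int_0^\infty h(t)\sinh^nt\ dt<0 .
\end{equation}
\bigskip

\res
\begin{enumerate}
\item In four dimensions ($n=3$) the theorem applies to every scalar field with
squared mass strictly between zero and the conformal value $2$. For then
$0<\De<1$, and we can take for $N$ the largest integer with $N\De<3$. By Theorem
\ref{main} there are no ghosts in any sector with $N\De>3$.
\item We have not treated the sectors exactly at threshold, such as that of two
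heavy particles. There (\ref{eta}) fails to converge absolutely and some
renormalization is needed. We have also left aside interacting fields, except
that Lemma \ref{blocks} applies to three decoupled systems of any kind.
\end{enumerate}

\end{document}
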